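\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sys}{\operatorname{sys}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A sharp remainder for the Friedlander-Nadirashvili invariants]
{A sharp remainder term for the Friedlander-Nadirashvili invariants of surfaces}
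\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Medvedev proved that on a closed surface $M$ of even Euler
characteristic the infimum of the conformal eigenvalue $\Lambda_k(M,c)$ over all
conformal classes $c$ is $8\pi k$. We determine how it is approached. Near the
infimum, $\Lambda_k(M,c)-8\pi k$ is comparable to the least extremal length
$\cE(c)$ of a system of curves cutting $M$ into a planar surface. It is at most
$(\pi^2+o(1))\cE(c)$, uniformly in the genus and in $k$ as long as
$k\cE\log(1/\cE)\to0$, and the constant $\pi^2$ is optimal for every $M$ and $k$.
The upper bound also holds in odd Euler characteristic, with $8\pi k+4\pi$ in
place of $8\pi k$. Finally, we express the exact second term of $\Lambda_k(M,c)$
through a variational problem on a finite graph, for $k=1$ along arbitrary
minimizing sequences and for all $k$ along degenerations into pairs of pants.
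\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $M$ be a closed connected surface and let
$0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\dots$ be the Laplace eigenvalues of
a metric $g$ on $M$. The conformal eigenvalues of a conformal class $c$ and the
Friedlander-Nadirashvili invariants \cite{FN,KM} are
$$
\Lambda_k(M,c)=\sup_{g\in c}\lambda_k(g)\operatorname{Area}(M,g),
\qquad I_k(M)=\inf_c\Lambda_k(M,c).
$$
We rely on the following known facts.

\begin{theorem}\label{known}
Let $k\ge1$.
\begin{itemize}
\item[(i)] \cite{KNPP,Kar} $\Lambda_k(\Sph^2)=8\pi k$ and $\Lambda_k(\RP)=8\pi k+4\pi$.
\item[(ii)] \cite{CE} $\Lambda_k(M,c)\ge\Lambda_{k-1}(M,c)+8\pi$.
\item[(iii)] \cite{Pet1,Pet2} If $M$ is not a sphere, then $\Lambda_1(M,c)>8\pi$.
\end{itemize}
\end{theorem}

Set $M_0=\Sph^2$ if $\chi(M)$ is even and $M_0=\RP$ if $\chi(M)$ is odd. Extending
results of Girouard \cite{Gir} and Petrides \cite{Pet1} for $k=1$, Karpukhin and
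Medvedev proved the following.

\begin{theorem}[{\cite[Theorem 1.4, Corollary 1.5]{KM}}]\label{KMthm}
If $\chi(M)$ is even, then $I_k(M)=8\pi k$, and the infimum is attained only on the
sphere. If $\chi(M)$ is odd, then $8\pi k<I_k(M)\le\Lambda_k(M_0)$.
\end{theorem}

Their proof passes to a limit in the moduli space, so it gives no estimate for an
individual conformal class. The only rate of convergence that we know of in the
literature is for the torus $\mathbb{C}/(\Z+\tau\Z)$, with $\tau$ in the standard
fundamental domain. There Kang \cite[Theorem 1.2]{Kang} recently showed that
\begin{equation}\label{kang}
\Lambda_k\le 8\pi k+\frac{2\pi^2\lceil k/2\rceil}{\operatorname{Im}\tau}.
\end{equation}
Explicit candidates for the maximizers of $\lambda_1$ on these tori were
constructed by Morozov \cite{Mor}.

\subsection{Main results}
From now on $\chi(M)\le0$, so that $M$ is obtained from $M_0$ by attaching
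$p=\lfloor 1-\chi(M)/2\rfloor\ge1$ handles, possibly twisted. A \emph{cylinder of
modulus $b$} in $(M,c)$ is the image of a smooth conformal embedding of
$[0,b]\times\R/\Z$. A \emph{cut system} is a family of $p$ disjoint cylinders whose
complement is $M_0$ with $2p$ holes. We define
$$
\cE(c)=\inf\Big\{\frac1{b_1}+\dots+\frac1{b_p}\ :\ b_1,\dots,b_p
\text{ are the moduli of a cut system}\Big\}>0 .
$$
This is the least extremal length of a system of curves that cuts all the handles.
For the torus $\cE=1/\operatorname{Im}\tau$.

\begin{theorem}\label{main}
Let $c$ be a conformal class on $M$, let $\cE=\cE(c)$ and $k\ge1$.
\begin{itemize}
\item[(i)] One has $\Lambda_k(M,c)\le\Lambda_k(M_0)+\pi^2(k+1)\cE$.

\item[(ii)] There is an absolute constant $C$ such that if $\cE\le 1/C$ and
$\delta:=k\cE\log(1/\cE)\le1/C$, then
$$
\Lambda_k(M,c)\le\Lambda_k(M_0)+(\pi^2+C\delta)\,\cE .
$$
If $\chi(M)$ is even or $k\ge2$, then the constant $\pi^2$ is optimal:
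$$
\limsup_{\cE(c)\to0}\frac{\Lambda_k(M,c)-\Lambda_k(M_0)}{\cE(c)}=\pi^2 .
$$

\item[(iii)] If $\chi(M)$ is even, then there is $a>0$, depending only on $M$, such
that
$$
\Lambda_k(M,c)\ge 8\pi k+a\min\{\cE,1\}.
$$
\end{itemize}
\end{theorem}

Since $\inf_c\cE(c)=0$, this contains the even case of Theorem \ref{KMthm} and the
upper bound in the odd case. Part (i) extends the argument behind \eqref{kang} to
all surfaces. Part (ii) shows that the growth in $k$ of the coefficient in (i) and
in \eqref{kang} is not really there as $\cE\to0$.

In higher genus the ratio $(\Lambda_k-8\pi k)/\cE$ need not have a limit. The exact
second term depends on how the long cylinders of $(M,c)$ are joined together. In
Section \ref{geometry} we attach to a family of such cylinders a weighted graph and
a number $\cW_k$, the value of a finite-dimensional variational problem on that
graph.

\begin{theorem}\label{asymp}
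Let $\chi(M)$ be even.
\begin{itemize}
\item[(i)] Every sequence with $\Lambda_1(M,c_n)\to8\pi$ has a subsequence along
which
$$
\Lambda_1(M,c_n)=8\pi+(1+o(1))\,\cW_1 ,
$$
where $\cW_1$ is computed from the cylinders of Lemma \ref{minimizing}.
\item[(ii)] Suppose that the hyperbolic metrics in $c_n$ have pants decompositions by
two-sided geodesics whose lengths tend to zero with bounded ratios. Then for every $k$
$$
\Lambda_k(M,c_n)=8\pi k+(1+o(1))\,\cW_k ,
$$
where $\cW_k$ is computed from the collars of these geodesics.
\end{itemize}
\end{theorem}

For example, take an orientable surface of genus two with three disjoint simple
closed geodesics of the same length $l\to0$. Then (see Remark \ref{genus2})
\begin{equation}\label{example}
\Lambda_k=8\pi k+o(l)+
\begin{cases}
\frac34\pi l&\text{if none of the three separates},\\
\min\{k,2\}\,\pi l&\text{if one of them separates}.
\end{cases}
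\end{equation}
We also get a lower bound in terms of the hyperbolic systole $\sys(c)$, with a
coefficient independent of the genus.

\begin{corollary}\label{systole}
If $\chi(M)<0$ is even, then there is $s_0=s_0(M)>0$ such that
$\Lambda_k(M,c)\ge8\pi k+\frac{\pi}{3}\min\{\sys(c),s_0\}$ for all $c$ and $k\ge1$.
\end{corollary}

\subsection{Discussion}
The constant $\pi^2$ is the squared diameter of the unit sphere. We test the
eigenvalue problem with maps into the unit sphere of $\ell^2$ that satisfy $k$ linear
constraints. The main step is to show that if the normalized eigenvalue exceeds
$\Lambda_k(M_0)$, then the constraints can be chosen to be local. The pieces of a test
map can then be rotated independently of each other. Closing up a handle costs one
rotation by an angle at most $\pi$, however many constraints the handle carries.

Three questions are not settled here. We do not prove Theorem \ref{main}(ii) for $k$
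beyond the range $k\lesssim(\cE\log(1/\cE))^{-1}$. For $k\ge2$ and graphs with a vertex
of degree at least four, we only show that $\cW_k$ is an asymptotic lower bound for the
second term. Finally, we do not address the lower bound for $I_k(M)$ in odd Euler
characteristic conjectured in \cite{KM}.

Several tools come from earlier work. Lemma \ref{signed} goes back to Grigor'yan,
Nadirashvili and Sire \cite{GNS}, see also \cite{KNPP2}. Lemma \ref{cutting} is the
cut-off argument of Kang \cite[Section 3]{Kang}, applied to several cylinders at once.
Maps into spheres of large or infinite dimension are used in eigenvalue optimization
by Karpukhin and Stern \cite{KS} and by Vinokurov \cite{Vin}. The same weighted graph
governs the small eigenvalues of the hyperbolic metric, as shown by Burger \cite{Bur}.

\subsection*{Notation}
Conformal maps may reverse orientation. We write $\Lambda_k(M_0)=8\pi k+\iota$ with
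$\iota\in\{0,4\pi\}$, and $E(u,\Omega)=\int_\Omega|du|^2$, omitting $\Omega$ when it is
the whole domain. The unit sphere of $\ell^2$ is $\Sph^\infty\supset\Sph^2$, and $\dist$
is its geodesic distance. The coordinates on a cylinder are $(t,\theta)$. The letter $C$
denotes absolute constants.

\subsection*{Plan of the paper}
Section \ref{geometry} defines $\cW_k$ and states the main technical result, Theorem
\ref{tech}. Section \ref{deduction} derives from it the results stated above. Section
\ref{analysis} collects the analytic tools, and Section \ref{proof} proves Theorem
\ref{tech}.

\section{Plumbings and their graphs}\label{geometry}

\subsection{Plumbings}
\begin{definition}
A \emph{plumbing} of $(M,c)$ is a finite family of disjoint cylinders $A_e$, of moduli
$b_e$, such that the closures $P_v$ of the components of the complement are spheres with
holes, except for exactly one projective plane with holes when $\chi(M)$ is odd.
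\end{definition}

The $P_v$ and $A_e$ are the vertices and edges of a connected graph $\Gamma$ with first
Betti number $p$. A cut system is a plumbing with one vertex. We put
$$
b=\min_e b_e,\qquad \eps=\sum_e\frac1{b_e}.
$$
Each edge $e$ has two half-edges $e^\pm$, and the half-edges $h$ at $v$ correspond to the
boundary circles of $P_v$. The \emph{resistance} $R$ of the plumbing is the least number
such that, for all $v$ and $f\in H^1(P_v)$, the $\theta$-averages of $f$ over any two
boundary circles of $P_v$ differ by at most $(R\,E(f,P_v))^{1/2}$.

To \emph{cap} a boundary circle means to continue the adjacent cylinder to
$[0,\infty)\times\R/\Z$ and to add a point at infinity. Capping all the circles of $P_v$
gives a closed conformal surface $S_v$ with added points $q_h$. Let $D_h(s)\subset S_v$ be
the disc $\{t>s\}\cup\{q_h\}$ and let $P_v(s)=S_v\setminus\bigcup_hD_h(s)$. For $s<b/2$ we
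regard $P_v(s)$ as a subset of $M$.

\subsection{The variational problem on the graph}
Given points $x_h\in\Sph^\infty$, one for each half-edge, and numbers $r_e\in[0,\pi]$, set
$$
\cW(x,r)=\inf_O\ \sum_e\frac{\big(\dist(Ox_{e^-},Ox_{e^+})-r_e\big)^2}{b_e}.
$$
Here $O=(O_v)$ is a family of orthogonal transformations of $\ell^2$, and $Ox_h=O_vx_h$
for $h$ at $v$. One can think of the vertices as rigid bodies and of the edges as springs
of rest length $r_e$.

Clearly $\cW(x,r)\le\pi^2\eps$. The value depends on $x$ only through the Gram matrices of
the $x_h$ at each vertex. A tuple with Gram matrix $G$ is congruent to the columns of
$G^{1/2}$. So for fixed $\Gamma$ the function $b\,\cW(x,r)$ is uniformly continuous in these
matrices, uniformly in $r$ and in the moduli.

\begin{definition}
Let $\chi(M)$ be even. A \emph{$k$-frame} consists of maps $\Phi_v\colon S_v\to\Sph^2$, each
constant or a conformal diffeomorphism, and numbers $r_e\in[0,\pi]$, such that the number
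of non-constant $\Phi_v$ plus the number of non-zero $r_e$ is at most $k$. Its energy is
$\cW(x,r)$ with $x_h=\Phi_v(q_h)$. We denote by $\cW_k$ the supremum of the energies of
$k$-frames.
\end{definition}

The \emph{flip} of an edge $e$ is the $1$-frame with $r_e=\pi$. If $e$ lies on a cycle
$\gamma$ of $\Gamma$, then the triangle and Cauchy-Schwarz inequalities applied to this
frame give
\begin{equation}\label{cycle}
\cW_k\ge\cW_1\ge\pi^2\Big(\sum_{e'\in\gamma}b_{e'}\Big)^{-1}.
\end{equation}

\begin{theorem}\label{tech}
Let $k\ge1$.
\begin{itemize}
\item[(a)] For any plumbing, $\Lambda_k(M,c)\le\Lambda_k(M_0)+\pi^2(k+1)\eps$.
\item[(b)] There is an absolute constant $C$ such that if $\eps\le1/C$ and
$\delta:=k\eps\log(1/\eps)\le1/C$, then
$$
\Lambda_k(M,c)\le\Lambda_k(M_0)+\pi^2\eps+C\delta\eps .
$$
If $\chi(M)$ is even, and either $k=1$ or all vertices have degree at most three, then
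$\pi^2\eps$ can be replaced by $\cW_k$.
\item[(c)] Let $\chi(M)$ be even. Along any sequence of plumbings with a fixed graph,
$b\to\infty$ and $R=o(b)$, one has
$$
\Lambda_k(M,c)\ge8\pi k+\cW_k-o(1/b).
$$
\end{itemize}
\end{theorem}

\subsection{Minimizing sequences}
By the \emph{collar} of a short two-sided geodesic of length $l$ on a hyperbolic surface we
mean the region between the two equidistant curves of length $1$. Collars are disjoint
cylinders of modulus $\pi/l+O(1)$, see \cite{Buser} and \cite[Section 2]{KM}.

\begin{lemma}\label{minimizing}
Let $\chi(M)$ be even and $\Lambda_1(M,c_n)\to8\pi$. Along a subsequence there are plumbings
of $(M,c_n)$ with a fixed graph such that
$$
b\to\infty,\qquad R=o(b),\qquad \cE(c_n)=O(1/b),\qquad \liminf b\,\cW_1>0 .
$$
If $\chi(M)<0$, they consist of at most $3p-3$ collars of geodesics whose lengths tend to zero.
\end{lemma}

\begin{proof}
The function $\Lambda_1(M,\cdot)$ is continuous on the moduli space
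\cite[Proposition 4.2]{KM}. By Theorem \ref{known}(iii) the sequence degenerates, and we may
assume that it converges in the Deligne-Mumford sense. By \cite[Theorem 2.8]{KM}, the limit of
$\Lambda_1(M,c_n)$ is at least $\Lambda_1$ of each component of the limiting surface, and is at
least $12\pi$ if a one-sided geodesic collapses. So all components are spheres and all
collapsing geodesics are two-sided.

If $\chi(M)<0$, the collars of these geodesics form a plumbing. Its vertices have degree at
least three, so it has at most $3p-3$ edges. The $P_v$ converge smoothly to compact connected
surfaces, so $R=O(1)$ by the trace and Poincar\'e inequalities. If $\chi(M)=0$, the surface is a
long flat cylinder with its ends identified. We take a subcylinder of modulus one as the only
vertex and the rest as the only edge.

Let $\mathcal T$ be a spanning tree minimizing $\sum_{e\in\mathcal T}b_e$, and let $e_0$ have the
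least modulus among the edges outside $\mathcal T$. We may assume that $\Gamma$, $\mathcal T$,
$e_0$ do not depend on $n$ and that all ratios $b_e/b_{e_0}$ converge in $[0,\infty]$. The
cylinders outside $\mathcal T$ form a cut system, hence $\cE(c_n)\le p/b_{e_0}$. By the minimality
of $\mathcal T$, all edges of the cycle in $\mathcal T\cup\{e_0\}$ have modulus at most $b_{e_0}$.

Now drop from the plumbing the cylinders with $b_e=o(b_{e_0})$. They belong to $\mathcal T$, so we
again have a plumbing, whose graph is obtained by contracting these edges. For it, $b$ is
comparable to $b_{e_0}$ and $R=o(b)$. The last claim follows from \eqref{cycle}, applied to the
contracted cycle.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{asymp}}\label{deduction}

\subsection{Theorem \ref{main}, cases (i) and (ii)}
The two upper bounds follow from Theorem \ref{tech}(a),(b), applied to cut systems with
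$\eps\to\cE$.

To see that $\pi^2$ is optimal, first let $\chi(M)$ be even. Remove $2p$ fixed round discs from
$\Sph^2$ and glue in cylinders of moduli $b,b^2,\dots,b^2$ so as to obtain $M$. Then $R$ is fixed,
$\cE\le(1+o(1))/b$, and $\cW_k\ge\pi^2/b$ by \eqref{cycle}. Theorem \ref{tech}(c) gives
$\Lambda_k\ge8\pi k+(\pi^2-o(1))/b$.

If $\chi(M)$ is odd and $k\ge2$, write $M=M'\#\RP$ and take the classes $c'$ just constructed on
$M'$. Replace a disc outside the cylinders by a M\"obius band and let its core collapse. The
cylinders still form a cut system. By \cite[Theorem 2.8]{KM}, the limit of $\Lambda_k$ is at least
$\Lambda_{k-1}(M',c')+12\pi\ge\Lambda_k(\RP)+(\pi^2-o(1))/b$.

\subsection{Theorem \ref{main}, case (iii)}
By Theorem \ref{known}(ii) it is enough to treat $k=1$. If the claim fails, there are classes with
$\Lambda_1(M,c_n)-8\pi<\frac1n\min\{\cE(c_n),1\}$. For the plumbings of Lemma \ref{minimizing} the
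right-hand side is $o(1/b)$. By Theorem \ref{tech}(c), the left-hand side is at least a positive
multiple of $1/b$. This is a contradiction.

\subsection{Proof of Theorem \ref{asymp}}
In both cases we may assume that the graph is fixed, and we have $b\to\infty$, $R=o(b)$ and
$\liminf b\,\cW_k>0$. In case (i) this is Lemma \ref{minimizing}. In case (ii) the $P_v$ converge
to truncated thrice-punctured spheres, so $R=O(1)$, and \eqref{cycle} applies because all moduli
are comparable. Since $\delta\eps=o(1/b)$, Theorem \ref{tech}(b),(c) gives
$\Lambda_k=8\pi k+\cW_k+o(1/b)$, as required.

\begin{remark}\label{genus2}
Let us check \eqref{example}, where all moduli equal $b\sim\pi/l$. In the first case $\Gamma$ has
two vertices joined by three edges. Placing the two triples in orthogonal subspaces shows
$\cW_k\le3(\pi/2)^2/b$. Equality holds for the $1$-frame in which one triple has sum zero and the
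other is constant, because $\arccos^2s\ge\pi^2/4-\pi s$ by convexity. In the second case $\Gamma$
consists of two loops and a bridge. The term of the bridge can always be made zero. A loop
contributes at most $\pi^2/b$, with equality for its flip, and contributes nothing if $r_e=0$ and
$\Phi_v$ is constant. So $\cW_k=\min\{k,2\}\pi^2/b$.
\end{remark}

\subsection{Proof of Corollary \ref{systole}}
Again let $k=1$, and suppose that $\Lambda_1(M,c_n)-8\pi<\frac\pi3\min\{\sys(c_n),1/n\}$. Take the
plumbings of Lemma \ref{minimizing} and put $b^*=\max b_e$. Then $1/b^*\ge(1-o(1))\sys(c_n)/\pi$.

Orient the edges. In the Euclidean space of functions on edges, let $\Pi$ be the projection onto
the orthogonal complement of the coboundaries $df$. It has rank $p$. In the flip of $e$ each
vertex is a single point of $\Sph^\infty$. Let $f(v)$ be its distance from the point of the initial
vertex of $e$. By the triangle inequality, the sum defining the energy of the flip is at least
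$\|\pi\mathbf 1_e-df\|^2/b^*\ge\pi^2\|\Pi\mathbf 1_e\|^2/b^*$. Since
$\sum_e\|\Pi\mathbf 1_e\|^2=p$ (Foster's identity for electrical networks), we get
$$
\cW_1\ge\frac{p}{3p-3}\cdot\frac{\pi^2}{b^*}\ge\Big(\frac{\pi p}{3p-3}-o(1)\Big)\sys(c_n).
$$
This contradicts Theorem \ref{asymp}(i).

\section{Potentials and maps to the sphere}\label{analysis}

\subsection{The index of a potential}
Let $(S,g)$ be a closed surface and $V\in L^\infty(S)$. Put $Q_V(f)=E(f)-\int Vf^2dv_g$. This form
depends only on $[g]$ and on the measure $Vdv_g$. For an open set $\Omega$, let $N(V,\Omega)$ be the
largest dimension of a subspace of $H^1_0(\Omega)$ on which $Q_V$ is negative definite. We call
$\Omega$ \emph{stable} if $N(V,\Omega)=0$.

The next lemma is known \cite{GNS,KNPP2}. We include a proof because it matters here that $V$ may
change sign.

\begin{lemma}\label{signed}
If $N(V,S)\le k$, where $k\ge0$, then $\int V\,dv_g\le\Lambda_k(S,[g])$.
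\end{lemma}

\begin{proof}
Suppose that $\int V>\Lambda_k\ge0$. Then $\frac12E(\psi)+\int V\psi$ is coercive on the cone
$\{\psi\in H^1:\psi\ge0\}$. Let $\psi$ be a minimizer. By the regularity theory of the obstacle
problem \cite[Chapter IV]{KiSt}, $\psi\in W^{2,q}$ for all $q<\infty$, and $U=V+\Delta\psi$ is
bounded and non-negative with $\psi U=0$. Here $\Delta$ is the non-negative Laplacian.

Let $\mu_j$ be the eigenvalues of $\Delta f=\mu Uf$. Approximating $U$ in $L^2$ by smooth positive
functions gives $\mu_k\int U\le\Lambda_k$. As $\int U=\int V$, we get $\mu_k<1$. So $Q_U$ is negative
definite on the span of the first $k+1$ eigenfunctions. For $f$ in this span $\psi\Delta f=0$, hence
$$
Q_V(f)=Q_U(f)+\int\psi\,\Delta(f^2)=Q_U(f)-2\int\psi|df|^2\le Q_U(f).
$$
Thus $N(V,S)\ge k+1$, a contradiction.
\end{proof}

\begin{lemma}\label{duality}
Let $X\subset H^1(S)$ be a closed subspace of codimension at most $k$. Then there is a map
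$u=(u_j)\colon S\to\Sph^\infty$ with all $u_j\in X$ and $E(u)\le\Lambda_k(S,[g])$.
\end{lemma}

\begin{proof}
Consider the convex cone
$$
\mathcal K=\Big\{\Big(\sum_ju_j^2,\ s\Big):\ u_j\in X,\ \sum_jE(u_j)\le s\Big\}\subset L^1(S)\times\R .
$$
We claim that it is closed. Let $(\rho_n,s_n)\in\mathcal K$ converge to $(\rho,s)$. The corresponding
non-negative operators $\sum_ju_j\otimes u_j$ on the Hilbert space $X$ have trace at most
$s_n+\int\rho_n$. A subsequence converges in the weak-$*$ topology of the trace class to a
non-negative operator $\sum_jw_j\otimes w_j$. The forms $\int Vf^2$ with $V\in L^\infty$ are compact
on $X$, so $\sum w_j^2=\rho$. Lower semicontinuity of the trace then gives $\sum E(w_j)\le s$.

If $(1,\Lambda_k)\notin\mathcal K$, the Hahn-Banach theorem gives $V\in L^\infty$ and $a\in\R$ such
that $as\ge\int V\rho$ on $\mathcal K$ and $a\Lambda_k<\int V$. Clearly $a\ge0$. After increasing $a$
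slightly and rescaling, we may take $a=1$. Then $Q_V\ge0$ on $X$, so $N(V,S)\le k$. This contradicts
Lemma \ref{signed}.
\end{proof}

\subsection{Cutting along stable cylinders}
Fix a plumbing of $(M,c)$ and $V\in L^\infty(M)$. A \emph{block} $B$ is a subcylinder
$[s,s+L_B]\times\R/\Z$ of some $A_e$. Let $\cP$ be a finite family of blocks with disjoint interiors,
with at least one block in each $A_e$. The middle circles of these blocks cut $M$ into open
\emph{pieces} $Z$. We put $N(\cP)=\sum_ZN(V,Z)$. Then $N(\cP)\le N(V,M)$, and $N(\cP)$ does not increase
when blocks are added to $\cP$.

\begin{lemma}\label{cutting}
If all blocks of $\cP$ are stable, then
$$
\int_MV\,dv_g\le8\pi N(\cP)+\iota+\sum_{B\in\cP}\frac{\pi^2}{L_B}.
$$
\end{lemma}

\begin{proof}
On a block, written as $\{|t|\le L/2\}$, put $\eta=|\sin(\pi t/L)|$, $\zeta=\cos(\pi t/L)$ and
$\omega=(\pi/L)^2dt\,d\theta$. Elsewhere put $\eta=1$, $\zeta=0$ and $\omega=0$. Let $\widehat Z$ be
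a piece with its boundary circles capped. For $f\in H^1(\widehat Z)$ we have $\eta f\in H_0^1(Z)$,
and integration by parts gives
$$
Q_V(\eta f)=\int_Z\eta^2|df|^2-\int_Zf^2\,\eta^2(Vdv_g-\omega).
$$
Since $\eta\le1$, the potential $\eta^2(Vdv_g-\omega)$, extended by zero to $\widehat Z$, has index at
most $N(V,Z)$. Every $\widehat Z$ is a sphere, apart from one projective plane when $\iota=4\pi$. By
Lemma \ref{signed} and Theorem \ref{known}(i),
$$
\int\eta^2V\,dv_g\le8\pi N(\cP)+\iota+\sum_B\frac{\pi^2}{2L_B}.
$$
By stability, $\int\zeta^2V\,dv_g\le E(\zeta)=\sum_B\pi^2/(2L_B)$. It remains to add the two inequalities.
\end{proof}

\subsection{Maps on a capped end}
Let $D(s)$, $s\ge0$, be the discs $\{t>s\}\cup\{\infty\}$ of a capped end of a closed surface $S$.

\begin{lemma}\label{tail}
Let $u\in H^1(S,\Sph^\infty)$ and $L\ge2$. After adding one coordinate to $\ell^2$, one can change $u$
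inside $D(0)$ so that it becomes constant on $D(L)$ and its energy grows by at most
$C\exp(-L/C)E(u,D(0))$. If $u$ is continuous, the constant is a value of $u$ in $D(0)$.
\end{lemma}

\begin{proof}
A loop $\gamma\colon\R/\Z\to\Sph^\infty$ of energy $a$ can be joined to the constant loop $\gamma(0)$ by a
map of $[0,1]\times\R/\Z$ of energy at most $C_0a$. If $a\le1/4$, normalize the linear interpolation.
Otherwise move along great circles to the new coordinate vector and then back to $\gamma(0)$. This
costs at most $a+\pi^2\le41a$.

Let $F(s)=E(u,D(s))$. For almost every $s$ the loop $u(s,\cdot)$ has energy at most $-F'(s)$.
Contracting it and continuing by a constant increases the energy by at most $-C_0F'(s)-F(s)$. If this
is non-positive on a subset of $(0,L-1)$ of positive measure, we are done. Otherwise
$F(L-2)\le\exp(-(L-2)/C_0)F(0)$, and we choose $s\in(L-2,L-1)$ with $-F'(s)\le F(L-2)$.
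\end{proof}

We also need a classical distortion estimate. An annulus of large modulus $s$ in $\Sph^2$ contains an
essential annulus of modulus $s-C$ bounded by round circles \cite[Theorem 2.1]{McM}. If two disjoint
caps of radii $\alpha,\beta$ bound an annulus of modulus $s'$, then
$\tan\frac\alpha2\tan\frac\beta2\le\exp(-2\pi s')$. Hence every conformal diffeomorphism
$\Phi\colon S\to\Sph^2$ satisfies
\begin{equation}\label{distortion}
\diam\Phi\big(S\setminus D(0)\big)\cdot\diam\Phi\big(D(s)\big)\le C\exp(-2\pi s).
\end{equation}

\section{Proof of Theorem \ref{tech}}\label{proof}

\subsection{Inequality $\ge$}
We prove (c). For each plumbing in the sequence choose any $k$-frame. It is enough to show that
$\Lambda_k\ge8\pi k+\cW(x,r)-o(1/b)$.

\smallskip
{\bf Step 1: reductions.}
If $r_e\ne0$, turn the middle subcylinder of $A_e$ of modulus one into a new vertex. Give it a
conformal map that sends its two added points to points at distance $r_e$. If $d_1,d_2$ are the
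distances along the two new edges and $d$ is the distance along the old one, then
$2(d_1^2+d_2^2)\ge(d_1+d_2)^2\ge(d-r_e)^2$. So the energy of the frame does not decrease, and we may
assume $r=0$.

Call $v$ \emph{active} if $\Phi_v$ is not constant. By Theorem \ref{known}(ii) we may assume that
exactly $k$ vertices are active. We may also assume $\Lambda_k\le8\pi k+\pi^2\eps=8\pi k+O(1/b)$, since
otherwise there is nothing to prove.

Suppose that $F=\Phi_v(S_v\setminus D_h(0))$ has diameter less than $1/b$ for some $h$ at an active
vertex $v$. Compose $\Phi_v$ with a conformal dilation that fixes $x_h$ and an interior point of $F$,
chosen so that this diameter becomes $1/b$. The other discs at $v$ are mapped into $F$. So their
complements have large images, the points $x_{h'}$ move by at most $2/b$, and $\cW(x,0)$ changes by
$o(1/b)$. Thus we may assume that all these diameters are at least $1/b$. With $L=\log b$,
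\eqref{distortion} gives
\begin{equation}\label{holes}
\diam\Phi_v(D_h(L))\le Cb^{-5}\qquad\text{for all $h$ at active vertices $v$.}
\end{equation}

\smallskip
{\bf Step 2: the energy near the active vertices.}
For active $v$ identify $S_v$ with $\Sph^2$ by $\Phi_v$. For $f\in H^1(M)$ let $\hat f_v$ be equal to $f$
on $P_v(L)$ and harmonic in the discs $D_h(L)$. Lemma \ref{duality} gives $u\colon M\to\Sph^\infty$
with $E(u)\le\Lambda_k$ and $\int_{\Sph^2}\hat u_v=0$ for all active $v$.

Write $\hat u_v(x)=T_vx+w_v(x)$, where $T_v\colon\R^3\to\ell^2$ is linear and $w_v$ is orthogonal to the
spherical harmonics of degree at most one. The first two positive eigenvalues of $\Sph^2$ are $2$ and
$6$, and $|\hat u_v|=1$ outside the discs \eqref{holes}. Therefore
$$
E(\hat u_v)\ge2\int_{\Sph^2}|\hat u_v|^2+\tfrac23E(w_v)\ge8\pi+\tfrac23E(w_v)-O(b^{-2}).
$$
Let $m_h(t)$ be the $\theta$-average of $u$ over the circle at depth $t$ in the half-edge $h$.
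Expanding in Fourier series on $[L,2L]\times\R/\Z$, we get
$$
E(u,P_v(2L))\ge\tanh(2\pi L)\,E(\hat u_v)+\sum_{h\text{ at }v}\int_L^{2L}|m_h'|^2dt .
$$
Let $E_{\rm out}$ be the energy of $u$ outside the sets $P_v(2L)$ with $v$ active. Summing over $v$,
\begin{equation}\label{budget}
E_{\rm out}+\sum_{v\text{ active}}\Big(\tfrac23E(w_v)+\sum_{h\text{ at }v}\int_L^{2L}|m_h'|^2dt\Big)
\le\Lambda_k-8\pi k+O(b^{-2}).
\end{equation}
In particular, every term on the left is $O(1/b)$.

\smallskip
{\bf Step 3: the energy along the edges.}
For each $h$ choose $t_h\in[2L,2L+1]$ such that the loop $u(t_h,\cdot)$ has energy $O(1/b)$. This loop
is uniformly $o(1)$-close to a point $y_h\in\Sph^\infty$. By \eqref{budget} and $L=o(b)$ we have
$y_h=m_h(L)+o(1)$. We claim that for $h,h'$ at the same vertex $v$
\begin{equation}\label{gram}
|y_h-y_{h'}|=|x_h-x_{h'}|+o(1).
\end{equation}
For any map $f$ on $P_v(L)$, its averages over two boundary circles differ by at most
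$(\sqrt R+2\sqrt L)E(f,P_v(L))^{1/2}$. This is $o(1)$ when the energy is $O(1/b)$. If $v$ is not active,
we take $f=u$ and obtain \eqref{gram}. If $v$ is active, we take $f=w_v$ and use \eqref{holes} to get
$y_h-y_{h'}=T_v(x_h-x_{h'})+o(1)$. Moreover $w_v\to0$ in $L^2(\Sph^2)$, so $|T_vx|\to1$ in $L^2(\Sph^2)$
and $T_v^*T_v\to\operatorname{Id}$. This proves \eqref{gram}.

On the part of $A_e$ between the two chosen circles, $u$ maps almost every segment
$\theta=\operatorname{const}$ to a path of length at least $\dist(y_{e^-},y_{e^+})-o(1)$. Hence
$$
E_{\rm out}\ge\sum_e\frac{\dist(y_{e^-},y_{e^+})^2}{b_e}-o(1/b)\ge\cW(y,0)-o(1/b)=\cW(x,0)-o(1/b),
$$
where the last step uses \eqref{gram}. Together with \eqref{budget} this proves (c).

\subsection{Inequality $\le$}
Fix $g\in c$ and let $V$ be the constant $\lambda_k(g)$. Then $N(V,M)\le k$, and we have to bound
$\int V\,dv_g$. Write $Q=Q_V$.

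To prove (a), divide each $A_e$ into $k+1$ equal blocks. At least one of them is stable. Apply Lemma
\ref{cutting} with one stable block from each cylinder.

We turn to (b). We may assume that $\int V\,dv_g>8\pi k+\iota$. Let $K$ be a large absolute constant,
and divide each $A_e$ into
$$
J=\big\lfloor(K\eps\log(1/\eps))^{-1}\big\rfloor=\big\lfloor k/(K\delta)\big\rfloor
$$
blocks of modulus $L_e=b_e/J$. Take the constant in (b) large compared with $K$. Since $s\log(1/s)$ is
increasing for small $s$ and $1/b_e\le\eps$, we have
\begin{equation}\label{scales}
L_e\ge K\log b_e,\qquad\sum_e\frac1{L_e}\le\frac12,\qquad\frac kJ\le2K\delta\le\frac1{30},\qquad k\le b_e .
\end{equation}
At most $k$ blocks are unstable. Let $\cP_*$ be the family of all stable blocks.

\smallskip
{\bf Step 1: cutting along $\cP_*$ does not lower the index.}
Let $k'=N(\cP_*)\le k$. We claim that $k'=k$. Consider the subfamilies $\cP\subset\cP_*$ that contain the
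first and the last stable block of every cylinder and satisfy $N(\cP)=k'$. Choose one that is minimal
under inclusion, and let $m$ be the number of its other blocks.

Deleting one of these $m$ blocks merges two adjacent pieces. By minimality, the index of the merged
piece exceeds the sum of the indices of the two. Now delete every second one of these blocks in each
cylinder, starting with the first. The merged pairs of pieces are disjoint, so $N$ grows by at least
$m/2$. Hence $m\le2(k-k')$. Lemma \ref{cutting} for $\cP$ and \eqref{scales} give
$$
8\pi k<8\pi k'+\pi^2\Big(2\sum_e\frac1{L_e}+m\max_e\frac1{L_e}\Big)\le8\pi k'+\pi^2+\pi^2(k-k').
$$
As $8\pi-\pi^2>\pi^2$, this forces $k'=k$.

From now on, pieces are those of $\cP_*$. In each piece $Z$ choose $N(V,Z)$ functions spanning a subspace
of $H^1_0(Z)$ on which $Q$ is negative definite. We obtain $\phi_1,\dots,\phi_k$, and $Q$ is negative
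definite on their span. Since $N(V,M)\le k$, the form $Q$ is non-negative on the $Q$-orthogonal complement
of this span. Summing over coordinates, we get for every $u\in H^1(M,\Sph^\infty)$
\begin{equation}\label{test}
Q(u,\phi_j)=0\ \text{ for all }j\quad\Longrightarrow\quad\int V\,dv_g\le E(u).
\end{equation}
Each constraint involves $u$ on a single piece. It is preserved when $u$ is composed on that piece with a
constant linear isometry.

\smallskip
{\bf Step 2: local test maps.}
Call a piece \emph{essential} if it contains some $P_v$ or carries some $\phi_j$. A piece meets $A_e$ in
unstable blocks and halves of stable blocks. So the essential pieces occupy a length at most $(2k+1)L_e$
of $A_e$, and they have at most $2k+2$ ends there. Extend each of them by $2L_e$ at every end, and call the
connected components of the closure of the union \emph{clusters}. The part of $A_e$ outside the clusters,
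which we call \emph{free}, has length
\begin{equation}\label{free}
b_e'\ge b_e-(6k+5)L_e\ge(1-11k/J)\,b_e>0 .
\end{equation}
So every cluster $Y$ is either a subcylinder or a single $P_v$ with cylindrical ends attached. All $\phi_j$
vanish on the last $2L_e$ of each end of $Y$.

Let $k_Y$ be the number of the $\phi_j$ carried by $Y$, and let $\widehat Y$ be $Y$ with its ends capped. By
Lemma \ref{duality} there is $u_Y\colon\widehat Y\to\Sph^\infty$ that satisfies these $k_Y$ constraints and
has energy at most $\Lambda_{k_Y}(\widehat Y)$. It is constant if $k_Y=0$. By Theorem \ref{known}(i), the
sum of these energies is at most $8\pi k+\iota$.

Apply Lemma \ref{tail} on the last $L_e$ of each end. This makes $u_Y$ constant on each boundary circle of
$Y$ and preserves the constraints. If $K$ is large, then by \eqref{scales} the total cost is at most
$Ck^2\sum_eb_e^{-4}\le C\eps^2$. Thus
\begin{equation}\label{local}
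\sum_YE(u_Y,Y)\le8\pi k+\iota+C\eps^2 .
\end{equation}

\smallskip
{\bf Step 3: gluing.}
For $h$ at $v$, let $x_h$ be the boundary value at the end $h$ of the map on the cluster containing $P_v$.
Let $A_e'$ be the part of $A_e$ outside the clusters that contain the $P_v$. Compose the maps on the clusters
inside $A_e'$ with orthogonal transformations so that consecutive boundary values agree, and extend them by
constants over the free part. This gives a map $u_e\colon A_e'\to\Sph^\infty$ with constant boundary values
$y_e^\pm$. Put $r_e=\dist(y_e^-,y_e^+)$. If $A_e'$ contains no cluster, then $u_e$ is constant and $r_e=0$.

Let $O=(O_v)$ be arbitrary and put $d_e=\dist(Ox_{e^-},Ox_{e^+})$. On the cluster $Y\supset P_v$ set
$u=O_vu_Y$. Choose a great circle through $Ox_{e^-}$ and $Ox_{e^+}$. After composing $u_e$ with an orthogonal
transformation, we may assume that $y_e^-=Ox_{e^-}$ and that $y_e^+$ lies on this circle at distance
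$|d_e-r_e|$ from $Ox_{e^+}$.

On $A_e'$ let $u$ be $u_e$ followed by the rotation through an angle $\vartheta(t)$ in the plane of this circle.
Here $\vartheta$ starts from $0$, is constant on each cluster, and has constant slope $\pm(d_e-r_e)/b_e'$ on the
free part. The sign is chosen so that $u$ ends at $Ox_{e^+}$. Then $u\in H^1(M,\Sph^\infty)$ satisfies all the
constraints in \eqref{test}. Since $u_e$ is locally constant on the free part, the rotation adds at most
$(d_e-r_e)^2/b_e'$ to the energy. Taking the infimum over $O$ and using \eqref{scales}--\eqref{local}, we obtain
\begin{equation}\label{upper}
\int V\,dv_g\le8\pi k+\iota+\cW(x,r)+C\delta\eps .
\end{equation}
As $\cW(x,r)\le\pi^2\eps$, this proves the first assertion of (b).

\smallskip
{\bf Step 4: comparison with frames.}
Let $\chi(M)$ be even. At a vertex whose cluster carries no $\phi_j$, all the $x_h$ coincide. The number of the
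remaining vertices plus the number of edges with $r_e\ne0$ is at most $k$.

Suppose that all degrees are at most three. Any three points of $\Sph^\infty$ are congruent to three points of
$\Sph^2$, and the M\"obius group is transitive on triples of distinct points. So, up to congruence at each vertex,
$(x,r)$ is a limit of $k$-frames. Hence $\cW(x,r)\le\cW_k$.

Suppose that $k=1$. If the cluster carrying $\phi_1$ is a subcylinder, then $(x,r)$ is congruent to a $1$-frame.
Otherwise this cluster $Y$ contains some $P_v$, so that $\widehat Y=S_v$, and we choose $u_Y$ more carefully. Take
for $\phi_1$ the positive first Dirichlet eigenfunction of its piece $Z$, with eigenvalue $\lambda<V$. Then
$$
-Q(f,\phi_1)=(V-\lambda)\int_Zf\phi_1\,dv_g+\int_{\partial Z}f\,|\partial_\nu\phi_1|\,ds_g
$$
is the integral of $f$ against a positive measure without atoms. By Hersch's lemma \cite{Her}, some conformal
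diffeomorphism $\Phi_v\colon S_v\to\Sph^2$ has mean zero with respect to this measure. Its energy is $8\pi$, so we
may take $u_Y=\Phi_v$ in Step 2.

The set $\Phi_v(\overline Z)$ lies in no open hemisphere, so its diameter is at least $1$. An annulus of modulus
$L_e$ separates $Z$ from the disc in which Lemma \ref{tail} is applied at the end $h$ of $A_e$. By
\eqref{distortion} and the last assertion of Lemma \ref{tail},
$$
|x_h-\Phi_v(q_h)|\le C\exp(-2\pi L_e)\le C/b_e .
$$
Hence $\cW(x,r)\le\cW_1+C\eps^2$. In both cases \eqref{upper} gives the second assertion of (b). \qed

\end{document}
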